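\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\tE}{\widetilde E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\II}{I\!I}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}

\title[Ancient free boundary flows without decay assumptions]{Classification of ancient free boundary mean curvature flows without decay assumptions}
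\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all ancient solutions to free boundary mean curvature flow that converge backward, with multiplicity one, to a given free boundary minimal hypersurface. The hypersurface may be degenerate, the ambient boundary need not be convex, and no rate of convergence is assumed. For isolated hypersurfaces and for analytic manifolds, we determine exactly when the Morse index accounts for all these solutions. We also show that each side of the hypersurface carries at most one mean-convex solution, which proves a conjecture of Bourni and Franz. Finally, in ambient dimension at most seven and with strictly mean-convex boundary, we classify the separating mean-convex ancient solutions with bounded mean curvature, without assuming that they have a backward limit.
\end{abstract}
\maketitle

\section{Introduction}

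The gradient lines that leave a nondegenerate critical point of a function fill a disc whose dimension is the Morse index. At a degenerate critical point there may be further lines, which leave slowly and are not detected by the Hessian. This paper describes both kinds of lines for the area functional.

Let $M^{m+1}$ be a compact Riemannian manifold with boundary. The gradient flow of area among hypersurfaces with boundary in $\partial M$ is the \emph{free boundary mean curvature flow}: the hypersurfaces $\Sigma_t$ move with velocity $\vec H$ and meet $\partial M$ orthogonally. Its stationary points are the free boundary minimal hypersurfaces. We say that an ancient solution \emph{emanates} from such a hypersurface $\Sigma$ if the area measure of $\Sigma_t$ converges weakly to that of $\Sigma$ as $t\to-\infty$.

Bourni and Franz \cite[Theorem~A]{BF} proved that, if $\partial M$ is convex and $\Sigma$ has index $I$, then an $I$-parameter family of ancient solutions emanates from $\Sigma$. Their family contains every solution that is the graph of a function $u$ with small $C^{1,\alpha}$-norm and with $\liminf_{t\to-\infty}|t|\,\|u(\cdot,t)\|_{C^0}=0$. The last condition is not needed if $\Sigma$ is nondegenerate. Our first result is a classification that uses none of these hypotheses.

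\begin{alphatheorem}[cf.\ Theorems \ref{construction} and \ref{rigidity}]\label{A}
Let $\Sigma\subset M$ be a free boundary minimal hypersurface of index $I$ and nullity $N$, with no assumption on $\partial M$. There is a gradient vector field $X$ near $0\in\R^N$ with the following properties. Every small ancient trajectory $\gamma$ of $X$ and every small $a\in\R^I$ determine an ancient solution. Every ancient solution that stays sufficiently close to $\Sigma$, in the sense of measures, arises from exactly one pair $(\gamma,a)$. It emanates from $\Sigma$ if and only if $\gamma(t)\to0$ as $t\to-\infty$.
\end{alphatheorem}

The pairs $(0,a)$ give the exponentially converging $I$-parameter family. We call the other solutions emanating from $\Sigma$ \emph{slow}. Whether they exist is decided by the Lyapunov--Schmidt reduction $F$ of the area, a function on the space of Jacobi fields.

\begin{alphatheorem}[cf.\ Theorem \ref{slow}]\label{B}
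If $F$ has a local minimum at $0$, then every ancient solution emanating from $\Sigma$ belongs, after a time translation, to the $I$-parameter family. The converse holds if $\Sigma$ is isolated or $M$ is real analytic.
\end{alphatheorem}

Theorem \ref{slow} also gives the optimal decay condition that forces a solution into the $I$-parameter family, including the optimal constant.

For unstable $\Sigma$ and convex $\partial M$, Bourni and Franz constructed a mean-convex solution emanating from $\Sigma$ and proved its uniqueness when $\Sigma$ is nondegenerate \cite[Theorem~B]{BF}. They conjectured that uniqueness holds for every unstable $\Sigma$ \cite[Section~1.2]{BF}. We prove this conjecture. We also cover stable hypersurfaces, and we replace their $C^{1,\alpha}$-convergence by Hausdorff convergence.

\begin{alphatheorem}[cf.\ Theorems \ref{onesided} and \ref{hausdorff}]\label{C}
Let $\Sigma\subset M$ be a free boundary minimal hypersurface. Up to time translation, each side of $\Sigma$ contains at most one nonstatic ancient solution emanating from $\Sigma$, and exactly one if $\Sigma$ is unstable. These solutions are strictly mean convex. They are the only connected, nonstatic, mean-convex ancient solutions that converge backward to $\Sigma$ in Hausdorff distance.
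\end{alphatheorem}

The same section of \cite{BF} asks for a classification that does not presuppose a backward limit, and whether mean-convex solutions can have singular limits or unbounded area. We answer this in low dimensions under a scale-invariant integral bound, which holds in particular when $H$ is bounded.

\begin{alphatheorem}[cf.\ Theorem \ref{global}]\label{D}
Let $m\le6$ and let $\partial M$ be strictly mean convex or empty. Consider a connected, nonstatic, mean-convex ancient solution whose time slices separate $M$. If $m\geq2$, assume that $\int_{-\infty}^0\int_{\Sigma_t}H^{m+2}<\infty$. Then the solution converges smoothly, as $t\to-\infty$, to a compact immersed free boundary minimal hypersurface, and it is the unique one-sided solution on one side of that hypersurface.
\end{alphatheorem}

Throughout, we work in coordinates in which the free boundary condition is exactly the homogeneous Neumann condition. This removes the nonlinear boundary term of \cite{BF}, and with it the need for convexity.

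\subsection{Further literature}

For closed submanifolds, the $I$-parameter family is due to Choi--Mantoulidis \cite{CM}. They characterized it under an integral decay condition or an integrability condition, and gave examples of slow convergence. Mramor--Payne \cite{MP} constructed mean-convex ancient solutions from minimal hypersurfaces. Convex ancient free boundary flows have been classified in the disc, in the ball and in convex planar domains \cite{BL1,BL2,BBC}. Uniqueness of one-sided ancient flows was established for self-shrinkers by Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS}, and Theorem \ref{C} is in the same spirit.

Center manifolds and asymptotic phases for quasilinear parabolic problems are well developed \cite{VI,Simonett,LPS,JLS}. Our proof of Theorem \ref{A} uses the Lyapunov--Perron method of that theory, and we claim no novelty for the method. For ancient Ricci flows, a parametrization problem of this kind is studied by Li \cite{Li}. Slow solutions of geometric equations were constructed by Adams--Simon \cite{AS} and Carlotto--Chodosh--Rubinstein \cite{CCR} under a strict sign condition on the leading Taylor term of $F$. On closed manifolds and for analytic functionals, Choi--Hung \cite{CH} found the possible rates and showed that the weak form of the sign condition is necessary. Theorem \ref{B} gives, in our setting, a condition that is both necessary and sufficient.

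We also adapt two ideas of White: his proof of local regularity \cite{W2}, whose free boundary version in Euclidean space is due to Edelen \cite{E}, and the one-sided minimization property of mean-convex flows \cite{W1}.

\subsection{Future directions}

We have not been able to remove the integral bound from Theorem \ref{D} when $2\le m\le6$, and we do not know whether it holds automatically. For $m\ge7$ we expect the theorem to fail because of the Simons cone, but we do not prove this. Backward limits of higher multiplicity are not treated outside the mean-convex case.

\subsection{Plan of the paper}

Section \ref{sec:def} fixes the notation. Section \ref{sec:graphs} introduces the coordinates, the linear estimates and a regularity result. In Section \ref{sec:constr} we construct the solutions of Theorem \ref{A}. In Section \ref{sec:rigid} we show that there are no others and prove Theorem \ref{B}. Section \ref{sec:mc} contains the proofs of Theorems \ref{C} and \ref{D}.

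\section{Definitions and notation}\label{sec:def}

The manifold $M^{m+1}$ is smooth, compact and connected, and $\partial M$ may be empty. We write $\eta$ for the outward unit normal of $\partial M$ and $\II(Y,Z)=\langle\nabla_Y\eta,Z\rangle$. Hypersurfaces are smooth, compact and, unless stated otherwise, embedded. They meet $\partial M$ exactly along their boundary. We write $|S|$ for the area of $S$, $\mu_S$ for its area measure and $A$ for its second fundamental form. Given a unit normal $\nu$, we set $H=-\langle\vec H,\nu\rangle$.

A \emph{solution} is a smooth free boundary mean curvature flow. By forward uniqueness \cite{St}, an ancient solution is determined by its restriction to very negative times. A solution is \emph{mean convex} if $H\ge0$ for a continuous choice of $\nu$. Along any solution,
\begin{equation}\label{eqH}
\partial_tH=\Delta H+(|A|^2+\Ric(\nu,\nu))H,\qquad \partial_\eta H=\II(\nu,\nu)H .
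\end{equation}
By the strong maximum principle, a connected mean-convex ancient solution is therefore either static or has $H>0$.

\subsection{The Jacobi operator}

We fix a connected, two-sided free boundary minimal hypersurface $\Sigma$ with unit normal $\nu$. Let $J=\Delta+|A|^2+\Ric(\nu,\nu)$, and let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of
\[
-J\varphi=\lambda\varphi\ \text{ on }\Sigma,\qquad \partial_\eta\varphi=\II(\nu,\nu)\varphi\ \text{ on }\partial\Sigma .
\]
We choose $L^2$-orthonormal eigenfunctions $\varphi_k$ with $\varphi_1>0$. The index $I$ and the nullity $N$ count the negative and the zero eigenvalues. We put $\beta=\min\{|\lambda_k|:\lambda_k\ne0\}$ and $\kappa=\beta/3$.

\subsection{Weighted norms}

Fix $\alpha\in(0,1)$. For $k\in\{0,2\}$, let $|u|_{k,t}$ be the parabolic $C^{k,\alpha}$-norm of $u$ on $\Sigma\times[t-1,t]$. For $u$ defined on $\Sigma\times(-\infty,T]$, where $T=\infty$ means $\Sigma\times\R$, we set
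\[
\|u\|_{k,\sigma}=\sup_{t\le T}e^{-\sigma t}|u|_{k,t},\qquad \|u\|^*_{k,\sigma}=\sup_{t\le T}e^{-\sigma|t|}|u|_{k,t}.
\]

\section{Graphs with a linear boundary condition}\label{sec:graphs}

\subsection{Adapted coordinates}

Coordinates adapted to the barrier go back to Stahl \cite{St}. We need a version that is also adapted to $\varphi_1$.

\begin{lemma}\label{coords}
There are $r_0>0$ and a diffeomorphism $\psi$ from $\Sigma\times(-r_0,r_0)$ onto a neighborhood $\cN$ of $\Sigma$ in $M$ such that
\[
\psi(x,0)=x,\qquad \langle\partial_s\psi(x,0),\nu\rangle=\varphi_1(x),\qquad d\psi(\eta,0)=\eta\ \text{ on }\partial\Sigma\times(-r_0,r_0).
\]
If the metric and $\partial M$ are real analytic, then $\psi$ is analytic in $s$, uniformly in $x$.
\end{lemma}

\begin{proof}
Regard $M$ as a domain in a slightly larger manifold. Near $\partial M$ use Fermi coordinates $(y,r)\in\partial M\times[0,r_1)$, so that $\eta=-\partial_r$. For $x\in\Sigma$ near $\partial\Sigma$, let $\bar x$ be the point of $\partial\Sigma$ nearest to $x$ in $\Sigma$. Let $Z(x)$ be the parallel transport of $\nu(\bar x)$ to $y(x)$ along the short geodesic of $\partial M$, and set
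\[
\psi_1(x,s)=\big(\exp^{\partial M}_{y(x)}(sZ(x)),\,r(x)\big).
\]
Along $\partial\Sigma$, both $\bar x$ and $y(x)$ have zero derivative in the direction $\eta$. Hence $d\psi_1(\eta,0)=\eta$ there. Take a cutoff function $\chi$ on $\Sigma$, equal to $1$ near $\partial\Sigma$ and supported in a thin collar, and define
\[
\psi_0(x,s)=\exp_x\big(\chi\exp_x^{-1}\psi_1(x,s)+(1-\chi)s\nu(x)\big).
\]
Let $Y=\partial_s\psi_0(\cdot,0)$ and $\zeta=\langle Y,\nu\rangle$. Since $Y=\nu$ on $\partial\Sigma$, we have $\zeta>0$ if the collar is thin. So $\psi_0$ is a diffeomorphism onto a neighborhood of $\Sigma$ for small $|s|$.

Differentiating $d\psi_0(\eta,0)=\eta$ in $s$ gives $\nabla_\eta Y=\nabla_\nu\eta$ on $\partial\Sigma$, and hence $\partial_\eta\zeta=\II(\nu,\nu)\zeta$. Thus $\partial_\eta(\varphi_1/\zeta)=0$, and $\psi(x,s)=\psi_0(x,s\varphi_1(x)/\zeta(x))$ has the required properties. The variable $s$ enters only through exponential maps and Fermi coordinates, which gives the last claim.
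\end{proof}

Let $\Sigma_u=\{\psi(x,u(x)):x\in\Sigma\}$, with upward unit normal $\nu_u$ and mean curvature $H_u$. The graph is orthogonal to $\partial M$ if and only if $\eta=d\psi(\eta,0)$ is tangent to it, that is, if and only if $\partial_\eta u=0$. So the graphs of $u(\cdot,t)$ form a solution exactly when
\begin{equation}\label{flow}
u_t=\cM(u):=-\frac{H_u}{\langle\partial_s\psi,\nu_u\rangle}\ \text{ on }\Sigma,\qquad \partial_\eta u=0\ \text{ on }\partial\Sigma .
\end{equation}
From now on, the Neumann condition is imposed on all unknown functions.

We have $\cM(u)=a^{ij}(x,u,\nabla u)\nabla^2_{ij}u+b(x,u,\nabla u)$, with smooth coefficients, $a^{ij}$ positive definite and $b(x,0,0)=0$. In particular, solutions of class $C^{2,\alpha}$ are smooth. Since $\Sigma$ is minimal, the linearization of $\cM$ at $0$ is
\[
Lv=\varphi_1^{-1}J(\varphi_1v)=\Delta v+2\langle\nabla\log\varphi_1,\nabla v\rangle-\lambda_1v .
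\]
Write $\cM=L+E$. Near $0$, the map $E$ is smooth from the norm $|\cdot|_{2,t}$ to the norm $|\cdot|_{0,t}$, with $E(0)=0$ and $DE(0)=0$. Hence, for small $u$ and $v$,
\begin{equation}\label{Eest}
|E(u)-E(v)|_{0,t}\le C\big(|u|_{2,t}+|v|_{2,t}\big)|u-v|_{2,t}.
\end{equation}

The operator $L$ is self-adjoint for the product $(u,v)=\int_\Sigma uv\varphi_1^2$, whose norm we denote by $\|\cdot\|$, or by $|\cdot|$ on finite-dimensional subspaces. Its eigenfunctions are $\varphi_k/\varphi_1$, with eigenvalues $-\lambda_k$. In particular, the first eigenfunction is the constant $1$. Let $V^-,V^0,V^+$ be the closed spans of the eigenfunctions with $\lambda_k<0$, $\lambda_k=0$, $\lambda_k>0$. Let $P^-,P^0,P^+$ be the corresponding projections, and put $u^\perp=u-P^0u$.

Finally, let $\cA(u)=|\Sigma_u|-|\Sigma|$. The first variation formula reads
\begin{equation}\label{firstvar}
D\cA(u)v=-(\theta_u\cM(u),v),
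\end{equation}
where $\theta_u>0$ is a smooth function of $(x,u,\nabla u)$ and $\theta_0=1$.

\begin{remark}\label{immersed}
If $\Sigma$ is only immersed, the same construction gives a local diffeomorphism $\psi$. All our statements about solutions of \eqref{flow} remain valid, with the same proofs.
\end{remark}

\subsection{The linear equation}

For $h$ defined on $\Sigma\times(-\infty,T]$ with $T\le\infty$, put
\[
G_Th(t)=\int_{-\infty}^te^{(t-s)L}P^+h(s)\,ds-\int_t^Te^{(t-s)L}P^-h(s)\,ds,\qquad
Sh(t)=\int_{-\infty}^te^{(t-s)L}h(s)\,ds .
\]

\begin{lemma}\label{linear}
The following hold, with constants independent of $T$.
\begin{enumerate}
\item Let $0\le\sigma<\beta$. Then $\|G_Th\|_{2,\sigma}\le C\|h\|_{0,\sigma}$ and $\|G_Th\|^*_{2,\sigma}\le C\|h\|^*_{0,\sigma}$. The function $v=G_Th$ solves $v_t-Lv=h^\perp$ and $P^0v=0$. Any other solution with finite norm differs from it by $e^{tL}a$ for some $a\in V^-$, and $a=0$ if $T=\infty$.
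\item Let $\sigma>-\lambda_1$. Then $\|Sh\|_{2,\sigma}\le C\|h\|_{0,\sigma}$, and $v=Sh$ solves $v_t-Lv=h$.
\end{enumerate}
\end{lemma}

\begin{proof}
As operators on $L^2$, the kernels of $G_T$ and $S$ are bounded by $e^{-\beta|t-s|}$ and $e^{-\lambda_1(t-s)}$. This gives the weighted bounds for $\|v(\cdot,t)\|$. The Schauder estimate for the Neumann problem \cite{Lieb},
\[
|v|_{2,t}\le C\Big(\sup_{t-2\le s\le t}\|v(\cdot,s)\|+|v_t-Lv|_{0,t}+|v_t-Lv|_{0,t-1}\Big),
\]
upgrades them to the stated ones. Uniqueness follows by expanding a solution of the homogeneous equation in eigenfunctions.
\end{proof}

\subsection{Closeness in measure implies smooth closeness}

We use the following standard compactness property (cf.\ \cite{St}). A solution with bounded $|A|$ is, in balls of uniform size, a union of graphs of functions $u$ with $u_t$ and $\nabla^2u$ bounded. Near its boundary we take the graphs in Fermi coordinates, over a half-plane containing $\partial_r$, so that the boundary condition is $\partial_ru=0$. Schauder estimates then bound all derivatives of $A$ away from the initial time, uniformly when the metric is scaled up. Hence pointed sequences of such solutions subconverge smoothly. If the scale factors diverge, the limit is a flow in $\R^{m+1}$, or a free boundary flow in a half-space, which extends to $\R^{m+1}$ by reflection.

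\begin{proposition}\label{regularity}
For every $\eps>0$ there is a weak neighborhood $\mathcal U$ of $\mu_\Sigma$ with the following property. If a solution on $[-2,0]$ has $\mu_{\Sigma_t}\in\mathcal U$ for all $t$, then on $[-1,0]$ it is the graph of a function $u$ with $|u|_{2,0}<\eps$.
\end{proposition}

\begin{proof}
We first derive a monotonicity formula. Fix a small $d_0>0$ and a point $(z_0,t_0)$, and put $\tau=t_0-t$. If $z_0$ is within distance $d_0$ of $\partial M$, choose Fermi coordinates in which the metric is Euclidean at $z_0$. Let $z_0^+=z_0$, and let $z_0^-$ be its mirror image in $\{r=0\}$. Put
\[
\Phi=\Phi^++\Phi^-,\qquad \Phi^\pm=(4\pi\tau)^{-m/2}e^{-d_\pm^2/4\tau}\chi^2(d_\pm/\tau^{3/8}),\qquad d_\pm=|z-z_0^\pm|,
\]
where $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For the other points $z_0$, use normal coordinates and only the term $\Phi^+$. In both cases $\partial_\eta\Phi=0$ on $\partial M$ for small $\tau$. Thus $\Theta(\tau)=\int_{\Sigma_t}\Phi$ satisfies
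\[
\frac{d\Theta}{dt}=\int_{\Sigma_t}\partial_t\Phi+\dv_{\Sigma_t}\nabla\Phi+2\langle\vec H,\nabla\Phi\rangle-|\vec H|^2\Phi
\le\sum_\pm\int_{\Sigma_t}\partial_t\Phi^\pm+\dv_{\Sigma_t}\nabla\Phi^\pm+\frac{|\nabla^\perp\Phi^\pm|^2}{\Phi^\pm}.
\]
For the Euclidean metric and without cutoff, the last integrand vanishes \cite{Hui}. Our metric is Euclidean up to $O(d_+)$, its Christoffel symbols are bounded, and $d_+\le d_-$ on $M$. This contributes at most $C(d_\pm/\tau+d_\pm^3/\tau^2)\Phi^\pm\le C\tau^{-7/8}\Phi^\pm$. The terms with derivatives of $\chi$ are bounded, since they carry the factor $\exp(-\tau^{-1/4}/16)$. Therefore, for small $\tau\le\tau_1$,
\begin{equation}\label{mono}
\Theta(\tau)\le e^{C\tau_1^{1/8}}\Big(\Theta(\tau_1)+C\tau_1\sup_t|\Sigma_t|\Big).
\end{equation}

Now let $\Sigma^i_t$ be solutions whose measures converge weakly to $\mu_\Sigma$, uniformly for $t\in[-2,0]$. Since $\Sigma$ is smooth and orthogonal to $\partial M$, we have $\sup_{z_0}\int_\Sigma\Phi\le1+o(1)$ as $\tau\to0$. For fixed $\tau_1$, the functions $\Phi$ form an equicontinuous family. So \eqref{mono} shows that for every $\eps'>0$ there is $\tau_1>0$ such that, for large $i$, we have $\Theta^i(\tau)\le1+\eps'$ for all $z_0\in M$, $t_0\in[-\frac32,0]$ and $\tau\le\tau_1$.

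Suppose that the maximum of $(t+\frac32)^{1/2}|A|$ over the $i$-th solution, for $t\geq-\frac32$, is unbounded in $i$. Rescale at the maximum points so that $|A|=1$ there. After reflection if necessary, a subsequence converges to a smooth ancient flow in $\R^{m+1}$. This flow has $|A|=1$ at some point, and all its Gaussian density ratios are at most $1$. The density at that point is at least $1$, so Huisken's monotonicity formula \cite{Hui} makes the flow self-similar about it. Being smooth there, the flow is flat, a contradiction.

Hence curvature and area are bounded on $[-\frac54,0]$, and the solutions subconverge smoothly on $[-1,0]$. Each time slice of the limit has area measure $\mu_\Sigma$, so it is $\Sigma$ with multiplicity one. The proposition follows.
\end{proof}

\section{Constructing the solutions}\label{sec:constr}

We first cut off the nonlinearity in the directions of $V^0$. Let $\delta>0$ be small. The constants $C$ in this section and in Theorem \ref{rigidity} do not depend on $\delta$. Choose a smooth map $\rho\colon V^0\to V^0$ with $\rho(\xi)=\xi$ for $|\xi|\le\delta$ and $|D^j\rho|\le C_j\delta^{1-j}$ for all $j\ge0$. Consider the equation
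\begin{equation}\label{modified}
u_t-Lu=\tE(u):=E\big(\rho(P^0u)+u^\perp\big),
\end{equation}
which coincides with \eqref{flow} as long as $|P^0u|\le\delta$. We study it in the convex set
\[
\cK_T=\big\{u\in C^{2,\alpha}_{\rm loc}(\Sigma\times(-\infty,T]):\ \partial_\eta u=0,\ |u^\perp|_{2,t}\le\delta,\ |P^0u_t|_{0,t}\le\delta\ \text{ for all }t\le T\big\}.
\]

\begin{lemma}\label{cutoff}
For $u\in\cK_T$ we have $|\tE(u)|_{0,t}\le C\delta^2$. Moreover, $\|D\tE(u)\|\le C\delta$ and $\|D^2\tE(u)\|\le C$, as operators from the norm $|\cdot|_{2,t}$ to the norm $|\cdot|_{0,t}$.
\end{lemma}

\begin{proof}
By the bound on $P^0u_t$, the function $t\mapsto D^j\rho(P^0u(t))$ has $C^{1,\alpha/2}$-norm at most $C\delta^{1-j}$ on unit intervals. So the map $u\mapsto\rho(P^0u)+u^\perp$ and its first two differentials are bounded on $\cK_T$ by $C\delta$, $C$ and $C/\delta$. The claim follows from the chain rule and from $E(0)=0$, $DE(0)=0$.
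\end{proof}

\begin{proposition}\label{center}
For small $\delta$ and every $\xi\in V^0$, equation \eqref{modified} has a unique solution $U_\xi\in\cK_\infty$ with $P^0U_\xi(\cdot,0)=\xi$. It satisfies the bounds defining $\cK_\infty$ with $C\delta^2$ in place of $\delta$. Set $W(\xi)=U_\xi(\cdot,0)$ and $X(\xi)=P^0\tE(W(\xi))$. Then:
\begin{enumerate}
\item $X$ is $C\delta$-Lipschitz, $X(0)=0$, and $U_\xi(\cdot,t)=W(\gamma(t))$, where $\gamma'=X(\gamma)$ and $\gamma(0)=\xi$;
\item $W\colon V^0\to C^{2,\alpha}(\Sigma)$ is of class $C^{1,1}$, with $W(0)=0$ and $DW(0)\xi=\xi$;
\item on $\{|\xi|<\delta\}$ we have $\cM(W(\xi))=DW(\xi)X(\xi)$, and $X$ is the negative gradient of $\cA\circ W$ for a Lipschitz Riemannian metric.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cT h=\int_0^tP^0h\,ds+G_\infty h$. By Lemma \ref{linear}, $\cT$ is bounded from $\|\cdot\|^*_{0,\sigma}$ to $\|\cdot\|^*_{2,\sigma}$ for $\sigma=\kappa$ and $\sigma=2\kappa$. Moreover, $u\in\cK_\infty$ solves \eqref{modified} with $P^0u(\cdot,0)=\xi$ if and only if
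\[
u=\xi+\cT\tE(u).
\]
The set $\cK_\infty$ is complete for $\|\cdot\|^*_{2,\kappa}$. By Lemma \ref{cutoff}, and Lemma \ref{linear} with $\sigma=0$, the right-hand side satisfies the bounds defining $\cK_\infty$ with $C\delta^2$ in place of $\delta$. It is also $C\delta$-Lipschitz in $u$. The contraction principle gives $U_\xi$, with $U_0=0$ and
\begin{equation}\label{Ulip}
\|U_\xi-U_{\xi'}\|^*_{2,\kappa}\le C|\xi-\xi'| .
\end{equation}
Time translates of $U_\xi$ are again solutions in $\cK_\infty$. Uniqueness, \eqref{Ulip} and Lemma \ref{cutoff} now give (1).

For $e\in V^0$, let $Y_\xi e$ be the solution of the linear equation $Y=e+\cT(D\tE(U_\xi)Y)$, so that $\|Y_\xi e\|^*_{2,\kappa}\le C|e|$. By Taylor's formula and \eqref{Ulip}, the remainder $Z=U_{\xi+e}-U_\xi-Y_\xi e$ satisfies
\[
Z=\cT(D\tE(U_\xi)Z+h),\qquad\|h\|^*_{0,2\kappa}\le C|e|^2 .
\]
Hence $\|Z\|^*_{2,2\kappa}\le C|e|^2$. The difference $Y_\xi e-Y_{\xi'}e$ solves the same equation with $h=(D\tE(U_\xi)-D\tE(U_{\xi'}))Y_{\xi'}e$, so its $\|\cdot\|^*_{2,2\kappa}$-norm is at most $C|\xi-\xi'||e|$. Since $Y_0e=e$, this proves (2).

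If $|\xi|<\delta$, then $U_\xi$ solves \eqref{flow} near $t=0$, which gives the identity in (3). By \eqref{firstvar}, $X$ is then the negative gradient of $\cA\circ W$ for the metric $(e,e')\mapsto(\theta_{W(\xi)}DW(\xi)e,DW(\xi)e')$.
\end{proof}

We now fix $\delta$ so small that all the terms $C\delta$ in this section and in Theorem \ref{rigidity} are less than $\min\{\frac12,\kappa/2\}$. Each trajectory of $X$ carries an $I$-parameter family of solutions.

\begin{theorem}\label{construction}
There is $\eps>0$ with the following property. Let $\gamma\colon(-\infty,0]\to V^0$ be a trajectory of $X$ with $|\gamma|<\eps$, and let $a\in V^-$ with $|a|<\eps$. Then \eqref{modified} has a unique solution $u=u_{\gamma,a}\in\cK_0$ such that
\[
\|u-W(\gamma)\|_{2,\kappa}<\infty\qquad\text{and}\qquad P^-\big(u(\cdot,0)-W(\gamma(0))\big)=a .
\]
It solves the free boundary mean curvature flow \eqref{flow}, and $\|u_{\gamma,a}-W(\gamma)\|_{2,\kappa}\le C|a|$. It emanates from $\Sigma$ if and only if $\gamma(t)\to0$ as $t\to-\infty$.
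\end{theorem}

\begin{proof}
Write $U=W(\gamma)$ and $u=U+v$. By Lemma \ref{linear}, the conditions on $u\in\cK_0$ are equivalent to $\|v\|_{2,\kappa}<\infty$ and
\[
v=e^{tL}a+\int_{-\infty}^tP^0h\,ds+G_0h,\qquad h=\tE(U+v)-\tE(U).
\]
On the set of all $v$ with $U+v\in\cK_0$, the right-hand side is $C\delta$-Lipschitz for $\|\cdot\|_{2,\kappa}$. This gives uniqueness.

For a small $c>0$ and $\eps\le\delta/2$, every $v$ with $\|v\|_{2,\kappa}\le c\delta$ satisfies $U+v\in\cK_0$ and $|P^0(U+v)|\le\delta$. The right-hand side has norm at most $C|a|+C\delta\|v\|_{2,\kappa}$, so it preserves this ball when $\eps$ is small. Its fixed point gives a solution of \eqref{flow} with $\|v\|_{2,\kappa}\le C|a|$. The last claim follows from Proposition \ref{regularity} and from the bound $|W(\gamma)|_{2,t}\le C|\gamma(t)|$, which is a case of \eqref{Ulip}.
\end{proof}

\section{Rigidity and slow solutions}\label{sec:rigid}

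\begin{theorem}\label{rigidity}
There is $\eps'>0$ such that every solution $u$ of \eqref{flow} on $(-\infty,0]$ with $\sup_t|u|_{2,t}<\eps'$ equals $u_{\gamma,a}$ for exactly one pair $(\gamma,a)$. In particular, this applies to every ancient solution whose area measures stay in a sufficiently small weak neighborhood of $\mu_\Sigma$. After a time translation, it applies to every ancient solution emanating from $\Sigma$.
\end{theorem}

\begin{proof}
Let $\chi(t)$ be a cutoff function equal to $1$ for $t\le-1$ and to $0$ for $t\ge-\frac12$. Extend $\tilde u=\chi u$ by zero to $\Sigma\times\R$. If $\eps'$ is small compared with $\delta$, then $\tilde u\in\cK_\infty$. The error $h_0=\tE(\tilde u)-(\partial_t-L)\tilde u$ is supported in $\Sigma\times[-1,0]$ and satisfies $|h_0|_{0,t}\le C\eps'$.

On the complete metric space $\{v:\tilde u+v\in\cK_\infty,\ \|v\|_{2,\kappa}<\infty\}$, consider the map
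\[
v\mapsto\int_{-\infty}^tP^0h\,ds+G_\infty h,\qquad h=\tE(\tilde u+v)-\tE(\tilde u)+h_0 .
\]
By Lemma \ref{cutoff},
\[
\|h\|_{0,0}\le C\delta^2+C\eps',\qquad\|h\|_{0,\kappa}\le C\delta\|v\|_{2,\kappa}+C\eps' .
\]
By Lemma \ref{linear} with $\sigma=0$ and $\sigma=\kappa$, the map preserves the space and is a contraction. Its fixed point satisfies $\|v\|_{2,\kappa}\le C\eps'$, and $\tilde u+v$ solves \eqref{modified} on $\R$. Proposition \ref{center} gives $\tilde u+v=W(\gamma)$ for a trajectory $\gamma$ of $X$.

On $(-\infty,0]$ we thus have $\|u-W(\gamma)\|_{2,\kappa}\le C\eps'$. So $\gamma$ and $a=P^-(u(\cdot,0)-W(\gamma(0)))$ are bounded by $C\eps'<\eps$, and $u=u_{\gamma,a}$ by Theorem \ref{construction}.

If $\tilde\gamma$ is another such trajectory, then $|\gamma-\tilde\gamma|=O(e^{\kappa t})$. On the other hand, Gronwall's inequality gives
\begin{equation}\label{gronwall}
|\gamma(t)-\tilde\gamma(t)|\ge e^{C\delta t}|\gamma(0)-\tilde\gamma(0)|\qquad\text{for }t\le0 .
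\end{equation}
Since $C\delta<\kappa$, we get $\tilde\gamma=\gamma$, and $\gamma$ determines $a$. The last two assertions follow from Proposition \ref{regularity}.
\end{proof}

To decide when $X$ has a nonzero trajectory tending to $0$, we recall the Lyapunov--Schmidt reduction \cite{Simon}. Let $\cE(u)=-\theta_u\cM(u)$ be the gradient of $\cA$. The map $u\mapsto P^0u+\cE(u)^\perp$ has invertible differential at $0$, from the Neumann functions in $C^{2,\alpha}(\Sigma)$ to $C^{0,\alpha}(\Sigma)$. So for small $\xi\in V^0$ there is a unique small $w(\xi)$ with $P^0w(\xi)=\xi$ and $\cE(w(\xi))^\perp=0$. Moreover, for small $u$,
\begin{equation}\label{LS}
\|u-w(P^0u)\|_{C^{2,\alpha}(\Sigma)}\le C\|\cE(u)^\perp\|_{C^{0,\alpha}(\Sigma)} .
\end{equation}
The \emph{reduced area} $F=\cA\circ w$ is smooth, and it satisfies $F=O(|\xi|^3)$ and $\nabla F(\xi)=\cE(w(\xi))$. Its critical points correspond to the free boundary minimal graphs near $\Sigma$. We call $\Sigma$ \emph{isolated} if $0$ is an isolated critical point of $F$. If the metric and $\partial M$ are analytic, then $\cE$ is an analytic map by Lemma \ref{coords}, and so $F$ is analytic.

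\begin{lemma}\label{compare}
For small $\xi$ we have $|X(\xi)+\nabla F(\xi)|\le C|\xi||X(\xi)|$. In particular, along small trajectories of $X$,
\begin{equation}\label{lyap}
(F\circ\gamma)'=-\big(1+O(|\gamma|)\big)|\gamma'|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{center}, $\cE(W(\xi))=-\theta_{W(\xi)}DW(\xi)X=-X+O(|\xi||X|)$ in $C^{0,\alpha}(\Sigma)$. Since $X\in V^0$, estimate \eqref{LS} gives $W(\xi)-w(\xi)=O(|\xi||X|)$ in $C^{2,\alpha}(\Sigma)$. Therefore $\nabla F(\xi)=\cE(w(\xi))=-X+O(|\xi||X|)$.
\end{proof}

\begin{theorem}\label{slow}
Call a solution emanating from $\Sigma$ \emph{slow} if its trajectory $\gamma$ is not identically zero.
\begin{enumerate}
\item If $F\ge0$ near $0$, there are no slow solutions.
\item Suppose that $F$ takes negative values arbitrarily close to $0$. If $\Sigma$ is isolated, or if the metric and $\partial M$ are real analytic, then slow solutions exist.
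\item Let $N\geq1$ and $F=F_p+O(|\xi|^{p+1})$, where $F_p$ is a homogeneous polynomial of degree $p\ge3$, possibly zero. Put $\Lambda=\max_{|\xi|=1}(-F_p)$. Then every slow solution satisfies
\[
\liminf_{t\to-\infty}|t|^{\frac1{p-2}}\|u(\cdot,t)\|\ge\big(p(p-2)\Lambda\big)^{-\frac1{p-2}},
\]
where the right-hand side is $+\infty$ if $\Lambda\le0$. If $\Lambda>0$, some slow solution attains equality.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A nonzero trajectory with $\gamma(t)\to0$ has $\gamma'\ne0$ at all times. By \eqref{lyap}, $F(\gamma(t))<0$ for very negative $t$.

(2) Choose a small $r<\eps$. In the isolated case, we may assume that $0$ is the only critical point of $F$ in $\overline B_r$. In the analytic case, we may assume that the \L ojasiewicz inequality $|F|^{1-\vartheta}\le C|\nabla F|$ holds on $\overline B_r$ for some $\vartheta\in(0,1)$ \cite{Loj}. In both cases $F$ has no negative critical value on $\overline B_r$.

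Take $\xi_i\to0$ with $F(\xi_i)<0$. By \eqref{lyap}, the trajectory $\gamma_i$ starting at $\xi_i$ reaches $\partial B_r$. The time this takes diverges, because $X(0)=0$. Translate the first exit time to $0$ and pass to a subsequential limit. We obtain a trajectory $\gamma\colon(-\infty,0]\to\overline B_r$ with $|\gamma(0)|=r$. By \eqref{lyap}, the uniformly continuous function $|\nabla F(\gamma)|^2$ is integrable, so $\nabla F(\gamma(t))\to0$ as $t\to-\infty$.

In the isolated case, this gives $\gamma(t)\to0$. In the analytic case, it gives $F(\gamma(t))\to0$. Moreover, \eqref{lyap} and the \L ojasiewicz inequality imply $|\gamma_i'|\le C\frac d{dt}|F(\gamma_i)|^\vartheta$. Hence $|\gamma_i|\le|\xi_i|+C|F(\gamma_i)|^\vartheta$, and in the limit $|\gamma(t)|\le C|F(\gamma(t))|^\vartheta\to0$. In both cases, $u_{\gamma,0}$ is a slow solution.

(3) Along a small nonzero trajectory, put $R=|\gamma|$ and $q=-F(\gamma)/R^p$. Lemma \ref{compare} and Euler's identity give
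\begin{equation}\label{radial}
R'=\big(pq+O(R)\big)R^{p-1},\qquad q\le\Lambda+O(R).
\end{equation}
For a slow solution, \eqref{gronwall} gives $e^{\kappa t}=o(R)$, and hence $\|u(\cdot,t)\|=(1+o(1))R(t)$. Integrating $(R^{2-p})'\ge-p(p-2)\Lambda-o(1)$ proves the inequality.

Now let $\Lambda>0$. As long as $q\ge\Lambda/2$ and $R$ is small, we have $R'>0$. Then \eqref{lyap}, \eqref{radial} and $|\gamma'|\ge R'$ give
\[
q'\ge\frac{R'}{R^p}\Big((1-CR)R'-pqR^{p-1}\Big)\ge-CR' .
\]
So $q+CR$ is nondecreasing. Start the trajectories at $\xi_0/i$, where $|\xi_0|=1$ and $F_p(\xi_0)=-\Lambda$. For a small fixed $r$, they satisfy $q\ge\Lambda-o(1)-CR\geq\Lambda/2$ until they reach $\partial B_r$. Passing to the limit as in (2), we obtain a nonzero ancient trajectory with $q\ge\Lambda-CR$. Along it $R'=(p\Lambda+O(R))R^{p-1}$. So $\gamma(t)\to0$, and equality holds for $u_{\gamma,0}$.
\end{proof}

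\begin{remark}
The choice $p=3$ is always allowed. So a solution emanating from $\Sigma$ belongs to the $I$-parameter family as soon as
\[
\liminf_{t\to-\infty}|t|\,\|u(\cdot,t)\|<\Big(3\max_{|\xi|=1}|F_3|\Big)^{-1},
\]
and this is optimal whenever $F_3\ne0$. That case does occur for unstable $\Sigma$. On $[0,\pi]\times S^1$, take a metric equal to $e^{-s^2+2s^3\cos x}(dx^2+ds^2)$ near $\Sigma=\{s=0\}$. The graph of $v$ has length $\pi+\frac12\int(v'^2-v^2)+\int v^3\cos x$, up to terms of fourth order. Hence $I=N=1$, the Jacobi fields are the multiples of $\cos x$, and $F_3\neq0$ because $\int_0^\pi\cos^4x\,dx>0$.
\end{remark}

\section{Mean-convex ancient solutions}\label{sec:mc}

We begin with solutions that lie on one side of $\Sigma$. The side $u\le0$ is treated by reversing $\nu$. Note that, if $\lambda_1=0$, then $V^0$ consists of the constants and $F$ is a function of one real variable.

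\begin{theorem}\label{onesided}
Up to time translation, \eqref{flow} has at most one nonzero ancient solution $u\ge0$ with $|u|_{2,t}\to0$ as $t\to-\infty$. It exists if and only if either $\lambda_1<0$, or $\lambda_1=0$ and $F'<0$ on some interval $(0,r)$. It is strictly mean convex. If $\lambda_1<0$, then after a time translation
\[
u=e^{-\lambda_1t}+v,\qquad |v|_{2,t}\le Ce^{-2\lambda_1t}.
\]
\end{theorem}

\begin{proof}
If $\lambda_1>0$, then $I=N=0$, and Theorem \ref{rigidity} gives $u=0$.

If $\lambda_1=0$, then $I=0$ and $N=1$. So the solutions tending to $0$ are the functions $W(\gamma)$, where $\gamma$ solves the scalar equation $\gamma'=X(\gamma)$ and tends to $0$. Since $DW(\gamma)=1+O(|\gamma|)$, the function $W(\gamma)$ has the sign of $\gamma$, and its time derivative has the sign of $\gamma'$. A positive trajectory tending to $0$ exists if and only if $X>0$ on some interval $(0,r)$. It is then increasing, and unique up to translation. By Lemma \ref{compare}, $X$ has the sign of $-F'$. This settles the case $\lambda_1=0$.

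Now let $\omega=-\lambda_1>0$, and let $u\ge0$ be a solution tending to $0$. We claim that
\begin{equation}\label{fast}
|u|_{2,t}=O(e^{\omega t}).
\end{equation}
Small constants $c\ge0$ satisfy the Neumann condition and $\cM(c)\ge\omega c-C_0c^2$. So small solutions of $c'=\omega c-C_0c^2$ are subsolutions of \eqref{flow}. Along them, $e^{-\omega t}c/(\omega-C_0c)$ is constant. Put $\ell(t)=\min_\Sigma u(\cdot,t)$. By the comparison principle, $e^{-\omega t}\ell/(\omega-C_0\ell)$ is nondecreasing for very negative $t$. Hence $\ell(t)=O(e^{\omega t})$.

Since $b(x,0,0)=0$, the function $u$ solves a homogeneous, linear, uniformly parabolic equation with uniformly H\"older coefficients. Its even reflection across $\partial\Sigma$ solves such an equation with bounded coefficients. As $\Sigma$ is compact and connected, the Harnack inequality of Krylov--Safonov \cite{KS} gives $\sup_{\Sigma\times[t-2,t]}u\le C\ell(t+1)$. The Schauder estimate now gives \eqref{fast}.

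By \eqref{Eest} and Lemma \ref{linear}, the function $v=SE(u)$ has $\|v\|_{2,2\omega}<\infty$. The difference $u-v$ solves the equation $f_t=Lf$ and is $O(e^{\omega t})$. All eigenvalues of $L$ other than the simple eigenvalue $\omega$ are smaller than $\omega$, so $u-v=ce^{\omega t}$ for some $c\in\R$. Thus
\begin{equation}\label{fixed}
v=SE(ce^{\omega t}+v).
\end{equation}
Fix $c$, and consider the ball $\|v\|_{2,2\omega}\le B$ of functions on $\Sigma\times(-\infty,T]$. There, the right-hand side of \eqref{fixed} has norm at most $C(|c|+Be^{\omega T})^2$ and Lipschitz constant at most $C(|c|+Be^{\omega T})e^{\omega T}$. For every large $B$, it is therefore a contraction of the ball once $T$ is sufficiently negative.

So each $c\in\R$ corresponds to exactly one ancient solution, and $c=0$ corresponds to $u=0$. A nonzero solution is nonnegative exactly when $c>0$, and a time translation then makes $c=1$. In that case $u_t=\omega e^{\omega t}+O(e^{2\omega t})$ is positive for very negative $t$. By \eqref{eqH}, strict mean convexity persists for all later times.
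\end{proof}

The next two proofs use a calibration. Suppose that $\Sigma_t$ is the relative boundary of a region $K_t$ and that $\vec H\ne0$ points into $K_t$. Then $K_t$ lies in the relative interior of $K_{t'}$ for $t'<t$, and the hypersurfaces $\Sigma_t$ foliate the set that they sweep out. On this set, the outward unit normal $n$ of the regions is a smooth vector field tangent to $\partial M$, and
\begin{equation}\label{calib}
\dv n=H>0,\qquad d\vol=H\,d\mu_{\Sigma_t}\,dt .
\end{equation}

\begin{theorem}\label{hausdorff}
Let $\Sigma_t$ be a connected, nonstatic, mean-convex ancient solution that converges to $\Sigma$ in Hausdorff distance as $t\to-\infty$. Then it is the solution of Theorem \ref{onesided} on one of the two sides of $\Sigma$.
\end{theorem}

\begin{proof}
Consider very negative times, so that $\Sigma_t\subset\{|s|<\epsilon(t)\}\subset\cN$ with $\epsilon(t)\to0$. Every loop in $\cN$ is homotopic to a loop disjoint from $\Sigma_t$. Hence $\Sigma_t$ divides $\cN$ into two components. Let $K_t$ be the closure of the one into which $\vec H$ points.

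For $t'<t-1$, the hypersurface $\Sigma_{t'}$ misses the interior of $K_{t-1}$, which contains $K_t$. By Hausdorff convergence, $K_t$ is disjoint from $\Sigma$. So we may assume that $K_t\subset\{s>0\}$ for all $t$. The connected set $\{s>\epsilon(t)\}$ is either contained in $K_t$ or disjoint from it. The second alternative is impossible for very negative $t$, because the volume of $K_t$ increases as $t$ decreases. Therefore $K_t$ increases to $\{s>0\}$ as $t\to-\infty$.

For small $c>0$, apply the divergence theorem to $n$ on $\{s\ge c\}\setminus K_t$. By \eqref{calib}, we get $|\Sigma_t|\le|\{s=c\}|$. Letting $c\to0$ gives $|\Sigma_t|\le|\Sigma|$. Together with the lower semicontinuity of perimeter, this shows that $\mu_{\Sigma_t}$ converges weakly to $\mu_\Sigma$. By Proposition \ref{regularity}, $\Sigma_t$ is the graph of a positive function $u$ with $|u|_{2,t}\to0$, and Theorem \ref{onesided} applies.
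\end{proof}

Theorem \ref{C} follows from Theorems \ref{onesided} and \ref{hausdorff} and Proposition \ref{regularity}. We finally drop the assumption that there is a backward limit. We use the following consequence of the estimates of Schoen--Simon \cite{SS}: for $m\le6$, a connected, properly embedded, stable minimal hypersurface in $\R^{m+1}$ with Euclidean area growth is a hyperplane.

\begin{theorem}\label{global}
Let $m\le6$ and let $\partial M$ be strictly mean convex or empty. Let $\{\Sigma_t\}_{t\le0}$ be a connected, nonstatic, mean-convex ancient solution whose time slices separate $M$. If $m\ge2$, assume that
\begin{equation}\label{integral}
\int_{-\infty}^0\int_{\Sigma_t}H^{m+2}<\infty .
\end{equation}
Then $\Sigma_t$ converges smoothly, as $t\to-\infty$, to a compact, two-sided, immersed free boundary minimal hypersurface. Over that hypersurface, it is the solution of Theorem \ref{onesided} on one of the two sides.
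\end{theorem}

\begin{remark}
By \eqref{calib}, we always have $\int_{-\infty}^0\int_{\Sigma_t}H\le\vol(M)$. So \eqref{integral} holds whenever $H$ is bounded. In particular, \eqref{integral} is also necessary for the conclusion.
\end{remark}

\begin{proof}
Let $K_t$ be the closed region into which $\vec H$ points, and let $\Omega=\bigcup_tK_t\setminus K_0$.

\emph{Step 1: $|A|$ is bounded.} Suppose not. Selecting points as in Proposition \ref{regularity}, we find $t_i\to-\infty$ and $p_i\in\Sigma_{t_i}$ such that $Q_i=|A|(p_i,t_i)\to\infty$ and $|A|\le2Q_i$ for $t\in[t_i-Q_i^{-2},t_i]$. Rescale by $Q_i$ around $(p_i,t_i)$. Every limit has $|A|=1$ at the origin.

Suppose first that $m=1$. The regions $K_t$ are nested and have fixed topology. By the Gauss--Bonnet formula, $\int_{\Sigma_t}H$ therefore converges as $t\to-\infty$. The limit is zero, because this quantity is integrable in time. It is also scale invariant, so the blow-up limit is a straight line or ray, a contradiction.

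Now let $m\ge2$. The integral in \eqref{integral} is scale invariant and its tails tend to zero, so every blow-up limit is minimal. By \eqref{calib}, condition \eqref{integral} also says that $H\in L^{m+1}(\Omega)$. Let $t\le-1$ and $z\in\Sigma_t$, and let $r$ be smaller than the distance from $K_0$ to $M\setminus K_{-1}$. Let $K'\subset K_t$ be a region with piecewise smooth boundary such that $K_t\setminus K'\subset B_r(z)$. Write $\partial$ for the relative boundary in $M$. The divergence theorem for $n$ on $K_t\setminus K'$ and H\"older's inequality give
\begin{equation}\label{inner}
|\partial K_t|\le|\partial K'|+\int_{K_t\setminus K'}H\le|\partial K'|+o(1)\,r^m\qquad\text{as }r\to0,
\end{equation}
uniformly in $t$ and $z$. The choice $K'=K_t\setminus B_r(z)$ shows that $|\Sigma_t\cap B_r(z)|\le Cr^m$.

Hence the rescalings of $\Sigma_{t_i}$ subconverge smoothly, with locally finite multiplicity, to a minimal hypersurface with Euclidean area growth. It lies in $\R^{m+1}$, or in a half-space with free boundary. Its sheets do not cross, so it is properly embedded by the maximum principle. Let $\Gamma$ be its component through the origin. Since $\Gamma$ is not flat, its interior does not touch the boundary of the half-space. Since $\Gamma$, or its double, is properly embedded in $\R^{m+1}$, it is two-sided.

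Fix a compact connected domain in $\Gamma$ and a thin tubular neighborhood of it. In this neighborhood, the rescaled $\Sigma_{t_i}$ consists of boundedly many ordered graphs, all tending to zero. The rescaled $K_{t_i}$ cannot fill the gap between two consecutive graphs. Indeed, removing the gap over a fixed disc would lower the boundary area by almost twice the area of the disc, contradicting \eqref{inner}. So it contains the whole part of the neighborhood on one side of an outermost graph.

Push this graph into the region by a small function $f\ge0$ supported in the domain, where $f$ need not vanish on $\partial\Gamma$. Passing to the limit in \eqref{inner}, we see that this deformation does not decrease the area of $\Gamma$. Hence $\int_\Gamma|\nabla f|^2-|A|^2f^2\ge0$ for all compactly supported $f\ge0$. Replacing $f$ by $|f|$ removes the sign condition. Thus $\Gamma$, or its double, is stable, and therefore flat by \cite{SS}. This contradicts $|A|=1$ at the origin.

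\emph{Step 2: convergence.} By Step 1, all derivatives of $A$ are bounded. The area is bounded too, since $|\Sigma_t|=|\Sigma_0|+\int_{K_t\setminus K_0}H$. The positive function $H$ solves the linear problem \eqref{eqH} on hypersurfaces of uniformly bounded geometry. Local parabolic estimates therefore give, for every $k\geq0$,
\[
\sup_{\Sigma_t}|\nabla^kH|\le C_k\int_{t-1}^t\int_{\Sigma_{t'}}H\,dt'=C_k\vol(K_{t-1}\setminus K_t).
\]
The right-hand side is integrable on $(-\infty,0]$. The parametrizations that move with velocity $\vec H$, and their induced metrics, thus converge smoothly as $t\to-\infty$. The limit is a two-sided free boundary minimal immersion of a compact connected manifold. Its interior does not touch $\partial M$, because $\partial M$ is strictly mean convex.

For very negative $t$, the hypersurface $\Sigma_t$ is then the graph over this immersion of a solution $u$ of \eqref{flow} with $|u|_{2,t}\to0$. Since $u_t$ never vanishes, $u$ has a fixed sign. Theorem \ref{onesided} and Remark \ref{immersed} complete the proof.
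\end{proof}

\end{document}
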